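\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}^{d,k}}
\newcommand{\df}{\mathrm{d}_{\mathcal F}}
\newcommand{\cG}{\mathcal{G}}

\title{$(1+\eps)$-ANN Data Structure for Curves via Short Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conradi, Driemel and Kolbe gave a data structure for $(1+\eps)$-approximate nearest neighbour (ANN) queries under the continuous Fr\'echet distance. For $n$ curves with $k$ vertices in $\bR^d$, it has size $Fn$, expected preprocessing time $Fn\log n$ and query time $F\log n+F^{\log(1/\eps)}$. Here $F=(2^{O(d)}k(1+\cG^{-1}\eps^{-1}))^k$, and $\cG$ is the smallest distance between two input curves divided by the largest edge length. We give a short proof of this theorem. We insert $k-2$ vertices into each curve in all possible ways on a grid, and read the results as vectors. One convexity estimate shows that the Fr\'echet distance of two curves is nearly the smallest distance between their vectors. This reduces the problem to ANN search in a normed space of dimension $O(dk)$. As supplements, we remove the factor $k$ from the base of $F$, and we reprove and sharpen the authors' bound on the doubling constant of curves with discretized edge lengths.
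\end{abstract}

\section{Introduction}

In the Nearest Neighbour Problem one stores $n$ objects so that the object closest to a query can be found quickly. In spaces of low doubling dimension, such as low-dimensional normed spaces, the approximate version can be solved with linear space and logarithmic query time~\cite{HM}. Polygonal curves under the Fr\'echet distance fall outside this theory, because their doubling dimension is unbounded even for curves of constant complexity on a line~\cite{DKS}.

Conradi, Driemel and Kolbe~\cite{CDK} nevertheless obtained such a data structure for curves, with an overhead that depends on a numerical parameter of the input. Most of their proof goes into bounding the doubling dimension of an auxiliary space of curves. We show that their theorem needs no such analysis: it reduces directly to nearest neighbour search among vectors.

\subsection{Basic definitions}

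We write $|\cdot|$ for the Euclidean norm. Logarithms have base $2$, and arithmetic on real numbers has unit cost.

\begin{definition}[polygonal curve]
A \textbf{polygonal curve} with $k$ vertices is a map $P\colon[1,k]\to\bR^d$ that is affine on each interval $[i,i+1]$. Its \textbf{vertices} are $P(1),\dots,P(k)$, and its \textbf{edges} are the segments joining consecutive vertices. We denote the set of these curves by $\XX$, and the subset with all edges of length at most $\Lambda$ by $\XX_\Lambda$.
\end{definition}

Vertices may be repeated, so this includes curves with fewer vertices, and we may assume $k\ge2$.

\begin{definition}[Fr\'echet distance]
A \textbf{matching} of two curves $P$ and $Q$ is a pair $(f,g)$ of continuous non-decreasing maps from $[0,1]$ onto their domains. Its \textbf{width} is $\max_u|P(f(u))-Q(g(u))|$. The \textbf{Fr\'echet distance} $\df(P,Q)$ is the infimum of the widths.
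\end{definition}

For polygonal curves the infimum is attained~\cite{AG}. As in~\cite{CDK}, the input is a set $S$ of $n\ge2$ curves with pairwise non-zero distances.

\paragraph{Problem definition ($(1+\eps)$-ANN).}
Preprocess $S$ so that, given any $Q\in\XX$, one can report a curve $\hat P\in S$ with $\df(\hat P,Q)\le(1+\eps)\,\df(P,Q)$ for all $P\in S$.

\subsection{State of the art}

For the discrete Fr\'echet distance, Indyk~\cite{Indyk} reduced nearest neighbour search to search in product metrics. Emiris and Psarros~\cite{EP} obtained $(1+\eps)$-approximations by enumerating traversals and searching in products of Euclidean spaces. Our data structure carries this idea over to the continuous distance. Filtser, Filtser and Katz~\cite{FFK} solved the fixed-radius discrete problem in space $n\cdot O(1/\eps)^{dk}$.

For the continuous distance, Bringmann, Driemel, Nusser and Psarros~\cite{BDNP} treated the fixed-radius problem in one dimension. Cheng and Huang~\cite{CH} gave an ANN data structure in any dimension that depends on no numerical parameter of the input. Its space bound is a polynomial in $n$ whose degree grows with $k$.

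The closest work is~\cite{CDK}, which contains the only earlier proof of the theorems below that we know of. It rounds all edge lengths to multiples of a small unit. It then bounds the doubling dimension of the rounded curves through a sequence of lemmas on the possible endpoints of edges, and applies the data structure of Har-Peled and Mendel~\cite{HM} to these curves. The authors also consider subdividing every edge finely, and observe that the cost is then exponential in the number of subdivision points.

\subsection{Our contribution}

We give a new proof of the following three results of~\cite{CDK}. The first allows an additive error.

\begin{theorem}\label{thm:additive}
Let $S\subset\XX_\Lambda$ consist of $n$ curves, and let $0<\eps\le1$ and $\eps'>0$. There is a data structure that, given $Q\in\XX$, reports $\hat P\in S$ with $\df(\hat P,Q)\le(1+\eps)\df(P,Q)+\eps'$ for all $P\in S$. It has size $Fn$, expected preprocessing time $Fn\log n$ and query time $F\log n+F^{\log(1/\eps)}$, where $F=\bigl(2^{O(d)}k(1+\Lambda/\eps')\bigr)^k$.
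\end{theorem}

\begin{definition}[bundledness and spread~\cite{CDK}]
Let $\delta$ be the smallest Fr\'echet distance between two curves of $S$, and let $\Lambda$ be the largest edge length in $S$. The \textbf{bundledness} of $S$ is $\cG(S)=\delta/\Lambda$, with $\cG(S)^{-1}=0$ if $\Lambda=0$. The \textbf{spread} $\Phi(S)$ is the ratio of the largest to the smallest non-zero distance among the vertices and edges of the curves in $S$, viewed as subsets of $\bR^d$.
\end{definition}

The main theorem has a purely multiplicative error.

\begin{theorem}\label{thm:main}
Let $S\subset\XX$ consist of $n$ curves, and let $0<\eps\le1$. There is a $(1+\eps)$-ANN data structure for $S$ with size $Fn$, expected preprocessing time $Fn\log n$ and query time $F\log n+F^{\log(1/\eps)}$, where
\[F=\bigl(2^{O(d)}k\,(1+\cG(S)^{-1}\eps^{-1})\bigr)^k.\]
\end{theorem}

\begin{corollary}\label{cor:spread}
Theorem~\ref{thm:main} also holds with $F=\bigl(2^{O(d)}k\,\Phi(S)\,\eps^{-1}\bigr)^k$.
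\end{corollary}

Like~\cite{CDK}, we use the results of Har-Peled and Mendel as a black box, but we apply them only to points in a normed space. Their bounds have the form $2^{O(\dim)}$, so applying them to a space of doubling constant $F$ gives, taken literally, $F^{O(1)}$. In our reduction the dimension is $O(dk)$ regardless of $S$ and $\eps$, and we obtain the exponent $k$ exactly as stated. We also do not assume that $\delta$ is known.

\subsection{Technical overview}

A matching is determined, for our purposes, by the $2k-2$ pairs of points at which one of the curves is at a vertex. This view is familiar from the free space diagram of Alt and Godau~\cite{AG}. So although a fine grid has many points, any one matching needs only $k-2$ additional points on each curve. In Section~\ref{sec:subdivisions} we move these points onto a grid. The edges of a query can be arbitrarily long, so we bound the error by convexity rather than by the distance moved. Section~\ref{sec:ann} derives the data structure and completes the proof of the three results above. Section~\ref{sec:further} contains two supplements that this proof does not use.

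\section{Subdivisions of curves}\label{sec:subdivisions}

Let $K=2k-2$. We equip $(\bR^d)^K$ with the norm $\|x\|=\max_j|x_j|$.

\begin{observation}\label{obs:vertices}
Two curves with vertex sequences $x_1,\dots,x_h$ and $y_1,\dots,y_h$ have Fr\'echet distance at most $\max_j|x_j-y_j|$. Indeed, match corresponding edges linearly and use the convexity of the norm.
\end{observation}

\begin{definition}[pattern]
For an integer $m\ge1$, an \textbf{$m$-pattern} is a non-decreasing sequence $\sigma=(s_1,\dots,s_K)$ of multiples of $1/m$ in $[1,k]$ that contains each of $1,\dots,k$. The corresponding \textbf{subdivision} of $P\in\XX$ is the vector
\[P_\sigma=(P(s_1),\dots,P(s_K))\in(\bR^d)^K.\]
\end{definition}

A pattern is given by its $k-2$ terms besides $1,\dots,k$. Their integer parts form a non-decreasing sequence, for which there are at most $\binom{2k-3}{k-2}\le4^k$ choices. Each fractional part has $m$ choices. Hence the number of $m$-patterns is at most
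\[N=4^km^{k-2},\]
and they can be listed in $O(kN)$ time.

\begin{lemma}\label{lem:key}
For all $P\in\XX_\Lambda$, $Q\in\XX$ and $m\ge1$,
\[\df(P,Q)\;\le\;\min_{\sigma,\tau}\|P_\sigma-Q_\tau\|\;\le\;\df(P,Q)+\frac{k\Lambda}{m},\]
where $\sigma$ and $\tau$ range over all $m$-patterns.
\end{lemma}

\begin{proof}
The curves with vertex sequences $P_\sigma$ and $Q_\tau$ are reparametrizations of $P$ and $Q$. So the first inequality is Observation~\ref{obs:vertices}.

For the second, take a matching of width $r=\df(P,Q)$. Record the pair of parameters at the start, at the end, and once at each of the $k-2$ inner vertices of each curve. In chronological order these are $K$ pairs $(s_j,t_j)$ with $|P(s_j)-Q(t_j)|\le r$. Both $(s_j)$ and $(t_j)$ are non-decreasing and contain $1,\dots,k$. Round every parameter $s$ to
\[\hat s=\frac{\lfloor s\rfloor+\lceil(m-1)s\rceil}{m}.\]
This map is non-decreasing and fixes the integers, so $(\hat s_j)$ and $(\hat t_j)$ are $m$-patterns. Moreover,
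\begin{equation}\label{eq:round}
\hat s=\Bigl(1-\frac1m\Bigr)s+\frac1m\,s',\qquad\text{where } s'=\lfloor s\rfloor+\lceil(m-1)s\rceil-(m-1)s.
\end{equation}
Both $s$ and $s'$ lie in $[\lfloor s\rfloor,\lfloor s\rfloor+1)$, where the curves are affine (if $s=k$, then $s'=k$). Therefore
\[P(\hat s_j)-Q(\hat t_j)=\Bigl(1-\frac1m\Bigr)\bigl(P(s_j)-Q(t_j)\bigr)+\frac1m\bigl(P(s'_j)-Q(t'_j)\bigr).\]
Every point of $Q$ is within $r$ of some point of $P$, and $P$ has diameter at most $k\Lambda$. Thus $|P(s'_j)-Q(t'_j)|\le r+k\Lambda$, and the right-hand side has norm at most $r+k\Lambda/m$.
\end{proof}

\section{Approximate Nearest Neighbour}\label{sec:ann}

The \textbf{doubling constant} of a metric space is the least $\nu$ such that every ball is covered by $\nu$ balls of half the radius. The \textbf{doubling dimension} is $\log\nu$. We recall the standard volume bound.

\begin{observation}\label{obs:volume}
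In a normed space of dimension $D$, any subset of a ball of radius $R$ is covered by $(1+2R/\rho)^D$ balls of radius $\rho$ centred in the subset. Indeed, choose a maximal set of centres with pairwise distances greater than $\rho$. The balls of radius $\rho/2$ around them are disjoint and lie in a ball of radius $R+\rho/2$.
\end{observation}

In particular, every subset of $(\bR^d)^K$ has doubling dimension $O(dk)$. Distances in this space take $O(dk)$ time to evaluate, which the factors $2^{O(dk)}$ below absorb.

\begin{theorem}[Har-Peled and Mendel~{\cite[Sections 4 and 5]{HM}}]\label{thm:hm}
Let $X$ be a set of $h$ points of doubling dimension at most $D$ in a metric space with unit-cost distance evaluations. Each of the following can be built in expected time $2^{O(D)}h\log h$ and has size $2^{O(D)}h$.
\begin{enumerate}
\item[(a)] A data structure that answers $(1+\eps)$-ANN queries in time $2^{O(D)}\log h+\eps^{-O(D)}$, for $0<\eps\le1/3$.
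\item[(b)] A $2$-spanner, that is, a graph on $X$ in which any two points are joined by a path of length at most twice their distance.
\end{enumerate}
\end{theorem}

Part (b) serves only to estimate $\delta$. Let $F_m=(2^{cd}m)^k$, where $c$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:structure}
Let $S\subset\XX_\Lambda$, $0<\eps\le1$ and $m\ge1$. There is a data structure that, given $Q\in\XX$, reports $\hat P\in S$ with
\begin{equation}\label{eq:guarantee}
\df(\hat P,Q)\le(1+\eps/3)\,\df(P,Q)+2k\Lambda/m\qquad\text{for all }P\in S.
\end{equation}
It has size $F_mn$, expected preprocessing time $F_mn\log n$ and query time $F_m\log n+F_m^{\log(1/\eps)}$.
\end{lemma}

\begin{proof}
Let $X_m$ be the set of all vectors $P_\sigma$, where $P\in S$ and $\sigma$ is an $m$-pattern. Remove duplicates by sorting, and label each vector with its curve. Store $X_m$ in the data structure of Theorem~\ref{thm:hm}(a).

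Given $Q$, find a $(1+\eps/3)$-approximate nearest neighbour of $Q_\tau$ for every $m$-pattern $\tau$. Report the label $\hat P$ of the answer that is closest to its query vector. By the two inequalities of Lemma~\ref{lem:key}, every $P\in S$ satisfies
\[\df(\hat P,Q)\le(1+\eps/3)\min_{\sigma,\tau}\|P_\sigma-Q_\tau\|\le(1+\eps/3)\bigl(\df(P,Q)+k\Lambda/m\bigr),\]
which gives~\eqref{eq:guarantee}.

We store at most $nN$ vectors and make at most $N$ queries. Since $\log(nN)=O(km\log n)$ and $N=4^km^{k-2}$, we have $2^{O(dk)}N\log(nN)\le F_m\log n$. This bounds the size, the preprocessing time and the logarithmic part of the query time. For the remaining part, put $L=\max\{1,\log(1/\eps)\}$. Then $3/\eps\le6^L$, and so
\[N\,(3/\eps)^{O(dk)}\le\bigl(2^{O(dk)}N\bigr)^L\le F_m^L\le F_m+F_m^{\log(1/\eps)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Apply Lemma~\ref{lem:structure} with $m=1+\lceil2k\Lambda/\eps'\rceil$.
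\end{proof}

As in~\cite{CDK}, the additive error becomes harmless once it is small compared with $\eps\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:structure} with an integer $m$ satisfying
\begin{equation}\label{eq:m}
\frac{12k\Lambda}{\eps\delta}\le m\le1+\frac{52k\Lambda}{\eps\delta}.
\end{equation}
The upper bound gives the claimed value of $F$. Let $P^*$ be a nearest neighbour of $Q$, and put $r=\df(P^*,Q)$ and $a=\df(\hat P,Q)$. If $\hat P=P^*$, we are done. Otherwise $\delta\le a+r\le2a$, and~\eqref{eq:guarantee} gives
\[a\le(1+\eps/3)\,r+\eps\delta/6\le(1+\eps/3)\,r+\eps a/3.\]
Hence $a\le\frac{3+\eps}{3-\eps}\,r\le(1+\eps)r$.

It remains to find $m$ when $\delta$ is unknown. For $m=1,2,4,\dots$, build a $2$-spanner of $X_m$, and let $b_m$ be the length of its shortest edge with differently labelled ends. A path between differently labelled vectors contains such an edge, so Lemma~\ref{lem:key} gives
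\[\delta\le b_m\le2(\delta+k\Lambda/m).\]
Stop as soon as $b_m\ge26k\Lambda/(\eps m)$. At that point $\delta\ge b_m/2-k\Lambda/m\ge12k\Lambda/(\eps m)$. Since $b_m\ge\delta$, we stop at the latest when $m\ge26k\Lambda/(\eps\delta)$. Thus~\eqref{eq:m} holds. Round $m$ takes expected time $F_mn\log n$, and these bounds form a geometric series.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spread}]
We argue as in~\cite{CDK}. By Alt and Godau~\cite{AG}, the Fr\'echet distance of two polygonal curves is the distance between two vertices, the distance between a vertex and an edge, or the common distance of two distinct vertices from a point on an edge. So $\delta$ is at least half the smallest non-zero distance among the vertices and edges. Also $\Lambda$ is a distance between two vertices. Hence $\cG(S)^{-1}\le2\Phi(S)$. Since $\Phi(S)\eps^{-1}\ge1$, the claim follows from Theorem~\ref{thm:main}.
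\end{proof}

\section{Improved bounds}\label{sec:further}

\subsection{Removing the factor $k$}

In~\cite{CDK}, the factor $k$ in the base of $F$ is removed for $c$-packed curves with constant $c$. It can be removed for all curves, by using a finer grid on edges that receive more points.

\begin{theorem}\label{thm:nok}
Theorems~\ref{thm:additive} and~\ref{thm:main} and Corollary~\ref{cor:spread} hold without the factor $k$ in the base of $F$.
\end{theorem}

\begin{proof}
Redefine an $m$-pattern as follows. Choose positive integers $w_1,\dots,w_{k-1}$ with sum $2k-3$. In the list $1,\dots,k$, insert between $i$ and $i+1$ a non-decreasing sequence of $w_i-1$ multiples of $1/(mw_i)$ from $[i,i+1]$. There are at most $4^k$ choices of weights. If $b=w_i-1\ge1$, the number of choices on edge $i$ is $\binom{mw_i+b}{b}\le(e(2m+1))^b\le(9m)^b$. So there are at most $36^km^{k-2}$ patterns. It now suffices to prove Lemma~\ref{lem:key} with $\Lambda$ in place of $k\Lambda$, since Section~\ref{sec:ann} then applies with the same replacement. The first inequality is unchanged.

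Record the pairs $(s_j,t_j)$ as before. For each of the two curves, let $w_i-1$ be the number of pairs listed between those recorded for its vertices $i$ and $i+1$. Round that curve's parameters in these pairs with $mw_i$ in place of $m$. This yields two patterns. Each pair contains an integer, so at most one of its parameters changes.

If $s_j$ changes, then by~\eqref{eq:round} it moves by at most $1/m$ within one edge, so $P(s_j)$ moves by at most $\Lambda/m$. Suppose instead that $t_j$ changes, and that it lies on edge $i$ of $Q$, of weight $w_i$. The part of $P$ matched to this edge contains $P(s_j)$ and consists of $w_i$ segments of length at most $\Lambda$. So every point of this edge is within $r+w_i\Lambda$ of $P(s_j)$. By~\eqref{eq:round} and convexity, $|P(s_j)-Q(\hat t_j)|\le r+w_i\Lambda/(mw_i)=r+\Lambda/m$.
\end{proof}

\subsection{The doubling constant of $(\mu,\eps)$-curves}

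For an integer $\mu\ge1$, a \textbf{$(\mu,\eps)$-curve} is a curve in $\XX$ whose edge lengths lie in $\{0,\eps,\dots,\mu\eps\}$. The central technical theorem of~\cite{CDK} bounds the doubling constant of these curves by $O(43^dk\mu)^k$. We did not need it above, but it also has a short proof, with a better bound. We keep the idea from~\cite{CDK} that the start and the length of an edge nearly determine its end. The saving comes from comparing two curves in a ball directly, rather than constructing the centres of a cover.

\begin{theorem}\label{thm:doubling}
The space of $(\mu,\eps)$-curves has doubling constant at most $\bigl(4\cdot41^d(\mu+1)\bigr)^k$.
\end{theorem}

\begin{proof}
Consider the ball of radius $\Delta$ around a curve $P$. For each curve $Q$ in it, with vertices $q_1,\dots,q_k$, fix a matching with $P$ of width at most $\Delta$. Let $t_1\le\dots\le t_k$ be parameters of $P$ matched to these vertices. Classify the curves $Q$ by their sequence of edge lengths and by the non-decreasing sequence $(\lfloor t_i\rfloor)_i$. There are at most $(\mu+1)^k4^k$ classes. We claim that any $Q$ and $Q'$ in the same class satisfy
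\begin{equation}\label{eq:step}
|q_i-q'_i|\le\Delta/2\quad\Longrightarrow\quad|q_{i+1}-q'_{i+1}|\le5\Delta.
\end{equation}
Let $\ell$ be the common length of their $i$-th edges. By symmetry, assume $t_{i+1}\le t'_{i+1}$.

First suppose $t_{i+1}\ge t'_i$. Then $P(t_{i+1})$ is matched to a point $z$ on the $i$-th edge of $Q'$, and $|z-q_{i+1}|\le2\Delta$. Hence $|z-q'_i|\ge\ell-5\Delta/2$. So $|z-q'_{i+1}|\le5\Delta/2$, and~\eqref{eq:step} follows.

Now suppose $t_i\le t_{i+1}<t'_i$. As $\lfloor t_i\rfloor=\lfloor t'_i\rfloor$, the point $P(t_{i+1})$ lies on the segment from $P(t_i)$ to $P(t'_i)$. Both ends of this segment are within $3\Delta/2$ of each of $q_i$ and $q'_i$. Hence $q_{i+1}$ is within $5\Delta/2$ of each of $q_i$ and $q'_i$. This gives $\ell\le5\Delta/2$ and then $|q_{i+1}-q'_{i+1}|\le5\Delta/2+\ell\le5\Delta$.

By Observation~\ref{obs:volume}, a subset of $\bR^d$ of diameter at most $5\Delta$ splits into at most $41^d$ sets of diameter at most $\Delta/2$. The first vertices of the curves in a class lie within $\Delta$ of $P(1)$, so we can split the class in this way by first vertex. By~\eqref{eq:step}, we can then split each part by second vertex, and so on. Each class ends in at most $41^{dk}$ parts. By Observation~\ref{obs:vertices}, each part lies in the ball of radius $\Delta/2$ around any of its members.
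\end{proof}

\section{Conclusion}

Up to a small additive error, the Fr\'echet distance is a minimum of distances between vectors of dimension $O(dk)$. The ANN theorem of Conradi, Driemel and Kolbe follows from this fact and standard nearest neighbour search. The bundledness enters only through the grid size $m$. Our argument does not remove this dependence, a question raised in~\cite{CDK}.

\end{document}
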